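\documentclass{amsart}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]

\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title[Warnaar's extensions of the WP Bailey lemma]
{A short proof of Warnaar's extensions of the well-poised and
elliptic well-poised Bailey lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Warnaar's four extensions of the well-poised
Bailey lemma and of his two elliptic extensions, assuming no summation or
transformation formula. The elliptic theorems are read off from one
first-order recurrence. The two theorems not covered by these turn out to be
compositions of other branches of the Bailey tree with a two-term relation.
As an application, one of those two is lifted to the elliptic level.
\end{abstract}

\maketitle

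\section{Introduction}
The well-poised (WP) Bailey lemma of Andrews \cite{Andrews01} consists of two
rules for making new WP Bailey pairs from old ones. Their iteration was
explored by Andrews and Berkovich \cite{AB02}, and Spiridonov \cite{S02} found
an elliptic version of the first rule. Warnaar \cite{W03} then added four
basic and two elliptic rules, so that the basic tree branches six-fold and the
elliptic tree three-fold. He proves each rule by writing an entry of a matrix
product as a hypergeometric series and evaluating it. The evaluations are the
Frenkel--Turaev sum \cite{FT97}, together with a $_4\phi_3$ sum and an
$_8W_7$ sum derived from the transformations of Sears and Watson. Liu and Ma
\cite{LM09} and Mc~Laughlin and Zimmer \cite{MZ10} later placed the basic
rules in a common framework, but a series still has to be summed for each rule.
For Warnaar's rules, \cite{MZ10} uses Jackson's $_8\phi_7$ sum and two
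$_{10}W_9$ sums from \cite{AB02}.

Our proof rests on two observations. First, the two rules for which
\cite{W03} has no elliptic version need no summations of their own: each is
another rule composed with a two-term relation. We have not found this noted
elsewhere. Second, the three elliptic rules are, row by row, one and the same
statement with different choices of four parameters. That statement is needed
only up to a constant, so a first-order recurrence proves it, and the constant
is fixed by a sum with a single term. We also prove the rules of Andrews and
Spiridonov, so that none of the work is left to a citation.

Section~\ref{secbasic} treats the basic rules and Section~\ref{secell} the
elliptic ones. The theorems in these two sections are numbered as in
\cite{W03}. Section~\ref{secapl} contains two brief applications.

\section{The basic well-poised Bailey lemma}\label{secbasic}
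We write $(x)_n=(x;q)_n=\prod_{j=0}^{n-1}(1-xq^j)$ and
$(x,y)_n=(x)_n(y)_n$, and put
\begin{equation}\label{M}
M_{n,r}(a,k;q)=\frac{(k/a)_{n-r}\,(k)_{n+r}}{(q)_{n-r}\,(aq)_{n+r}}
\qquad (0\leq r\leq n),
\end{equation}
with $M_{n,r}=0$ for $n<r$. The base is omitted when it is $q$.
All parameters are generic, subject to the relations stated.

\begin{definition}\label{def}
Two sequences $\alpha,\beta$ form a WP Bailey pair relative to $(a,k;q)$ if
$\beta_n=\sum_{r=0}^n M_{n,r}(a,k;q)\,\alpha_r$ for all $n\geq 0$.
\end{definition}

We say that formulas for $(\alpha',\beta')$ are a \emph{rule from $X$ to $Y$}
if they turn every pair $(\alpha,\beta)$ relative to $X$ into a pair relative
to $Y$. The two rules of Andrews are as follows.

\begin{theorem}\label{A1}
For $bck=amq$, a rule from $(a,m;q)$ to $(a,k;q)$ is
\begin{align*}
\alpha'_n&=\frac{(b,c)_n}{(aq/b,aq/c)_n}\Bigl(\frac km\Bigr)^n\alpha_n,\\
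\beta'_n&=\frac{(mq/b,mq/c)_n}{(aq/b,aq/c)_n}\sum_{s=0}^n
\frac{1-mq^{2s}}{1-m}\frac{(b,c)_s}{(mq/b,mq/c)_s}
\Bigl(\frac km\Bigr)^s M_{n,s}(m,k)\,\beta_s.
\end{align*}
\end{theorem}

\begin{theorem}\label{A2}
For $mk=a^2q$ and $\tau=k/m$, a rule from $(a,m;q)$ to $(a,k;q)$ is
\begin{equation*}
\alpha'_n=\frac{(m)_{2n}}{(k)_{2n}}\,\tau^n\alpha_n,\qquad
\beta'_n=\sum_{s=0}^n\frac{(\tau)_{n-s}}{(q)_{n-s}}\,\tau^s\beta_s.
\end{equation*}
\end{theorem}

Next come Warnaar's four rules. In the first, $\mu$ and $\kappa$ stand for
his $\sigma m^{1/2}$ and $\sigma k^{1/2}$, so both signs $\sigma=\pm1$ are
included.

\begin{theorem}\label{W1}
For $m=\mu^2$, $k=\kappa^2$, $a=\mu\kappa$ and $\tau=k/m$, a rule from
$(a,m;q)$ to $(a,k;q)$ is
\begin{align*}
\alpha'_n&=\frac{1-\kappa}{1-\kappa q^n}\,\frac{1+\mu q^n}{1+\mu}\,
\frac{(m)_{2n}}{(k)_{2n}}\,\tau^n\alpha_n,\\
\beta'_n&=\frac{1-\kappa}{1-\kappa q^n}\sum_{s=0}^n\frac{1+\mu q^s}{1+\mu}\,
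\frac{(\tau)_{n-s}}{(q)_{n-s}}\,\tau^s\beta_s.
\end{align*}
\end{theorem}

\begin{theorem}\label{W2}
For $k=amq$, a rule from $(a,m;q)$ to $(a^2,k;q^2)$ is $\alpha'_n=\alpha_n$,
\begin{equation*}
\beta'_n=\frac{(-mq)_{2n}}{(-aq)_{2n}}\sum_{s=0}^n\frac{1-mq^{2s}}{1-m}
\Bigl(\frac ma\Bigr)^{n-s}M_{n,s}(m^2,k;q^2)\,\beta_s.
\end{equation*}
\end{theorem}

\begin{theorem}\label{W3}
For $k=am$, a rule from $(a,m;q)$ to $(a^2,k;q^2)$ is
\begin{align*}
\alpha'_n&=q^{-n}\,\frac{1+aq^{2n}}{1+a}\,\alpha_n,\\
\beta'_n&=q^{-n}\,\frac{(-mq)_{2n}}{(-a)_{2n}}\sum_{s=0}^n
\frac{1-mq^{2s}}{1-m}\Bigl(\frac ma\Bigr)^{n-s}M_{n,s}(m^2,k;q^2)\,\beta_s.
\end{align*}
\end{theorem}

\begin{theorem}\label{W4}
For $k^2=am$, a rule from $(a,m;q^2)$ to $(a,k;q)$ is
$\alpha'_{2n}=\alpha_n$, $\alpha'_{2n+1}=0$,
\begin{equation*}
\beta'_n=\frac{(mq;q^2)_n}{(aq;q^2)_n}\sum_{s=0}^{\lfloor n/2\rfloor}
\frac{1-mq^{4s}}{1-m}\Bigl(-\frac ka\Bigr)^{n-2s}M_{n,2s}(m,k)\,\beta_s.
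\end{equation*}
\end{theorem}

Theorems~\ref{A1}, \ref{W2} and \ref{W4} are the case $p=0$ of the three
theorems of Section~\ref{secell}, whose proofs use no result of the present
section. For Theorems~\ref{W1} and \ref{W3} we need one lemma. Up to
normalisation it is Theorem~\ref{A1} with $(m,b,c)$ replaced by $(kq,bq,cq)$,
but it is quicker to prove it directly.

\begin{lemma}\label{step}
For $bc=a$, and with $\beta_{-1}=0$, a rule from $(a,kq;q)$ to $(a,k;q)$ is
\begin{align*}
\alpha'_n&=q^{-n}(1-bq^n)(1-cq^n)\,\alpha_n,\\
\beta'_n&=\frac{q^{-n}(1-k)}{1-kq^{2n}}
\bigl\{(1-bq^n)(1-cq^n)\beta_n-(1-kq^n/b)(1-kq^n/c)\beta_{n-1}\bigr\}.
\end{align*}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{step}]
For $bc=a$ we have
\begin{multline}\label{three}
(1-bx)(1-cx)\Bigl(1-\frac{kx}{ay}\Bigr)(1-kxy)
-\Bigl(1-\frac{kx}b\Bigr)\Bigl(1-\frac{kx}c\Bigr)
\Bigl(1-\frac xy\Bigr)(1-axy)\\
=\frac xy\Bigl(1-\frac ka\Bigr)(1-kx^2)(1-by)(1-cy),
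\end{multline}
since both sides have degree one in $1/y+ay$ and they agree at $y=1/b$ and at
$y=x$. Put $x=q^n$, $y=q^r$ and multiply by $M_{n,r}(a,k)/\{(1-k)(1-k/a)\}$.
By \eqref{M} the result is
\begin{multline*}
(1-bq^n)(1-cq^n)M_{n,r}(a,kq)-(1-kq^n/b)(1-kq^n/c)M_{n-1,r}(a,kq)\\
=q^{n-r}\,\frac{1-kq^{2n}}{1-k}\,(1-bq^r)(1-cq^r)M_{n,r}(a,k).
\end{multline*}
Now multiply by $\alpha_r$ and sum over $0\leq r\leq n$.
\end{proof}

The next argument is the classical way of obtaining Heine's $q$-analogue of
Euler's transformation from a $q$-difference equation.

\begin{proof}[Proof of Theorem~\ref{A2}]
By linearity we may take $\alpha_n=\delta_{n,r}$ and $\beta_n=M_{n,r}(a,m)$.
Let $\lambda=q^{-r}+aq^r$. By \eqref{M},
\begin{equation*}
(1-\lambda q^n+aq^{2n})M_{n,r}(a,k)
=(1-\lambda kq^{n-1}/a+k^2q^{2n-2}/a)M_{n-1,r}(a,k).
\end{equation*}
Hence $F_k(x)=\sum_n M_{n,r}(a,k)x^n$ is, up to a constant factor, the only
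formal power series divisible by $x^r$ that solves
\begin{equation}\label{qde}
(1-x)F(x)-\lambda(1-kx/a)F(qx)+a(1-k^2x/a^2)F(q^2x)=0.
\end{equation}
For $U(x)=F_m(\tau x)$ the corresponding equation is
\begin{equation*}
(1-\tau x)U(x)-\lambda(1-kx/a)U(qx)+a(1-qx)U(q^2x)=0.
\end{equation*}
The series $T(x)=\sum_j x^j(\tau)_j/(q)_j$ satisfies
$(1-x)T(x)=(1-\tau x)T(qx)$, and $\tau q=k^2/a^2$. So multiplying the last
display by $T(qx)$ shows that $TU=\sum_n\beta'_nx^n$ solves \eqref{qde}.
Comparing coefficients of $x^r$ gives $TU=\tau^rF_k\,(m)_{2r}/(k)_{2r}$, which
is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{W1}]
Apply Theorem~\ref{A2} with $kq$ in place of $k$, and call the result
$(\alpha^*,\beta^*)$. Then apply Lemma~\ref{step} with $(b,c)=(-\mu,-\kappa)$
and divide by $(1+\mu)(1+\kappa)$. Since
$(kq)_{2n}=(k)_{2n}(1-kq^{2n})/(1-k)$, this produces the stated $\alpha'_n$.
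The factor $1+\kappa q^n$ is common to both terms of $\beta'_n$ and cancels,
leaving
\begin{equation*}
\beta'_n=\frac{1-\kappa}{1-\kappa q^n}\,\frac{q^{-n}}{1+\mu}
\bigl\{(1+\mu q^n)\beta^*_n-(1+\tau\mu q^n)\beta^*_{n-1}\bigr\}.
\end{equation*}
With $j=n-s$, the coefficient of $(\tau q)^s\beta_s$ in the braces is
\begin{equation*}
\frac{(1+\mu q^n)(1-\tau q^j)-(1+\tau\mu q^n)(1-q^j)}{1-\tau}\,
\frac{(\tau)_j}{(q)_j}=q^j(1+\mu q^s)\,\frac{(\tau)_j}{(q)_j},
\end{equation*}
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{W3}]
Apply Lemma~\ref{step} with $m/q$ in place of $k$, and with $c=-b$ and
$b^2=-a$. Divide by $1+a$, and then apply Theorem~\ref{W2} with $m/q$ in place
of $m$. This produces the stated $\alpha'_n$. The factors $1-mq^{2s-1}$
cancel, and collecting the coefficient of $\beta_s$ we find
\begin{equation*}
\beta'_n=q^{-n}\frac{(-m)_{2n}}{(-a)_{2n+1}}\sum_{s=0}^n
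\Bigl(\frac ma\Bigr)^{n-s}
\bigl\{(1+aq^{2s})E_s-(a/m+mq^{2s})E_{s+1}\bigr\}\beta_s,
\end{equation*}
where $E_s=M_{n,s}(m^2/q^2,k;q^2)$. Put $x=q^{2s}$ and $y=q^{2n}$. By
\eqref{M}, the braces equal $M_{n,s}(m^2,k;q^2)/\{(1-a/m)(1-m^2)\}$ times
\begin{multline*}
(1+ax)\Bigl(1-\frac{ay}{mx}\Bigr)(1-m^2xy)
-\Bigl(\frac am+mx\Bigr)\Bigl(1-\frac yx\Bigr)(1-amxy)\\
=\Bigl(1-\frac am\Bigr)(1-mx)(1+ay)(1+my).
\end{multline*}
This factorisation is \eqref{three} with $(a,b,c,k)$ replaced by
$(am,-a,-m,m^2)$, multiplied by $-ay/\{mx(1+mx)\}$. Finally,
$(-m)_{2n}(1+my)=(1+m)(-mq)_{2n}$ and $(-a)_{2n+1}=(-a)_{2n}(1+ay)$ give the
stated $\beta'_n$.
\end{proof}

In particular, every pair in the six-fold tree can be reached using only
Theorems~\ref{A1}, \ref{A2}, \ref{W2} and \ref{W4}.

\section{The elliptic WP Bailey lemma}\label{secell}
For $|p|<1$ let
$\theta(x)=\theta(x;p)=\prod_{j\geq0}(1-xp^j)(1-p^{j+1}/x)$, so that
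$\theta(x;0)=1-x$. From now on
$(x)_n=(x;q,p)_n=\prod_{j=0}^{n-1}\theta(xq^j)$, and several arguments
indicate a product. Read in this way, \eqref{M} and Definition~\ref{def}
define $M_{n,r}(a,k)=M_{n,r}(a,k;q,p)$ and elliptic WP Bailey pairs relative
to $(a,k;q,p)$. The products show at once that
\begin{gather}
\theta(px)=\theta(1/x)=-\theta(x)/x,\label{inv}\\
(x^2;q^2,p^2)_n=(x,-x)_n,\qquad (x)_{2n}=(x,xq;q^2,p)_n.\label{dup}
\end{gather}

We begin with Spiridonov's rule.

\begin{theorem}\label{E1}
For $bck=amq$, a rule from $(a,m;q,p)$ to $(a,k;q,p)$ is
\begin{align*}
\alpha'_n&=\frac{(b,c)_n}{(aq/b,aq/c)_n}\Bigl(\frac km\Bigr)^n\alpha_n,\\
\beta'_n&=\frac{(mq/b,mq/c)_n}{(aq/b,aq/c)_n}\sum_{s=0}^n
\frac{\theta(mq^{2s})}{\theta(m)}\frac{(b,c)_s}{(mq/b,mq/c)_s}
\Bigl(\frac km\Bigr)^s M_{n,s}(m,k)\,\beta_s.
\end{align*}
\end{theorem}

The other two elliptic rules are Warnaar's.

\begin{theorem}\label{E2}
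For $k=amq$, a rule from $(a,m;q,p)$ to $(a^2,k;q^2,p^2)$ is
$\alpha'_n=\alpha_n$,
\begin{equation*}
\beta'_n=\frac{(-mq)_{2n}}{(-aq)_{2n}}\sum_{s=0}^n
\frac{\theta(mq^{2s})}{\theta(m)}
\Bigl(\frac ma\Bigr)^{n-s}M_{n,s}(m^2,k;q^2,p^2)\,\beta_s.
\end{equation*}
\end{theorem}

\begin{theorem}\label{E3}
For $k^2=am$, a rule from $(a,m;q^2,p)$ to $(a,k;q,p)$ is
$\alpha'_{2n}=\alpha_n$, $\alpha'_{2n+1}=0$,
\begin{equation*}
\beta'_n=\frac{(mq;q^2,p)_n}{(aq;q^2,p)_n}\sum_{s=0}^{\lfloor n/2\rfloor}
\frac{\theta(mq^{4s})}{\theta(m)}
\Bigl(-\frac ka\Bigr)^{n-2s}M_{n,2s}(m,k)\,\beta_s.
\end{equation*}
\end{theorem}

For a list $\bb=(b_1,b_2,\dots)$ put
\begin{equation*}
P_r(x;\bb)=P_r(x;\bb;q,p)=\prod_i\frac{(b_i)_r}{(xq/b_i)_r}.
\end{equation*}
All three theorems come from the following lemma.

\begin{lemma}\label{row}
Let $b_1b_2b_3b_4=amq$, where one of the $b_i$ is $q^{-\ell}$ for an integer
$\ell\geq0$ and no denominator below vanishes. Then there is a $C$ independent
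of $r$ such that
\begin{equation}\label{rowid}
\sum_{s=r}^{\ell}\theta(mq^{2s})\,q^sP_s(m;\bb)\,M_{s,r}(a,m)
=C\Bigl(\frac{aq}m\Bigr)^rP_r(a;\bb)\qquad(0\leq r\leq\ell).
\end{equation}
\end{lemma}

The lemma is not new: with $C$ evaluated it is the Frenkel--Turaev sum. Its
proof below is by telescoping, in the tradition of \cite{EZ90,S07}. Identity
\eqref{four} is classical, see \cite[\S1.6]{R16}, and \eqref{local} is a
lattice form of the kernel identity for the Sklyanin generators
\cite{DS13,RR13}.

\begin{proof}[Proof of Lemma~\ref{row}]
Put $B(z)=\prod_i\theta(b_iz)$ and $B^*(z)=\prod_i\theta(z/b_i)$. If
$z_1z_2z_3z_4=1/(amq)$, then by \eqref{inv} the form
$B(z)\,dz/\{z\prod_i\theta(z/z_i)\}$ is invariant under $z\mapsto pz$. Its
residues in a period annulus therefore sum to zero. For $z_i$ distinct modulo
$p^{\mathbb Z}$ this says that
\begin{equation}\label{four}
\sum_{j=1}^4\frac{B(z_j)}{\prod_{i\neq j}\theta(z_j/z_i)}=0,
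\end{equation}
and the case $p=0$ follows by continuity.

Fix $0\leq r<\ell$. For $s>r$ take
$(z_1,z_2,z_3,z_4)=(q^s,q^{-s}/m,q^r,q^{-r-1}/a)$. By \eqref{inv}, which also
gives $B(1/z)=amq\,z^{-4}B^*(z)$, equation \eqref{four} becomes
\begin{multline*}
\frac1{\theta(mq^{2s})}\biggl\{\frac{B(q^s)}{\theta(q^{s-r},aq^{s+r+1})}
-\frac{B^*(mq^s)}{\theta(mq^{s-r-1}/a,mq^{s+r})}\biggr\}\\
=\frac{q^{s-r}}{\theta(aq^{2r+1})}
\biggl\{\frac{B(q^r)}{\theta(q^{s-r},mq^{s+r})}
-\frac m{aq}\,\frac{B^*(aq^{r+1})}{\theta(mq^{s-r-1}/a,aq^{s+r+1})}\biggr\}.
\end{multline*}
Write $M_{s,r}=M_{s,r}(a,m)$ and
$G_s=M_{s,r}\,\theta(mq^{s+r})/\theta(aq^{s+r+1})$. Multiplying by
$\theta(q^{s-r},mq^{s+r})M_{s,r}$ we get
\begin{multline}\label{local}
q^r\theta(aq^{2r+1})\bigl\{B(q^s)G_s-B^*(mq^s)G_{s-1}\bigr\}\\
=\theta(mq^{2s})\,q^s
\Bigl\{B(q^r)M_{s,r}-\frac m{aq}\,B^*(aq^{r+1})M_{s,r+1}\Bigr\}.
\end{multline}
With $G_{r-1}=0$ this also holds for $s=r$, by the definition of $G_r$.

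Now multiply \eqref{local} by $P_s=P_s(m;\bb)$ and sum over
$r\leq s\leq\ell$. Since $P_sB^*(mq^s)=P_{s-1}B(q^{s-1})$ for $s\geq1$, the
left side telescopes to a multiple of $B(q^\ell)=0$. So the left side $v_r$ of
\eqref{rowid} satisfies
\begin{equation*}
v_{r+1}=\frac{aq}m\,\frac{B(q^r)}{B^*(aq^{r+1})}\,v_r,
\end{equation*}
and \eqref{rowid} holds with $C=v_0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{E1}--\ref{E3}]
Fix $n$, and let $\propto$ denote equality up to a nonzero factor independent
of $r$ and $s$. Taking the ratio of consecutive entries in \eqref{M} and using
\eqref{inv} gives the first of the formulas
\begin{subequations}
\begin{align}
M_{n,r}(x,k)&\propto(xq/k)^r\,P_r(x;kq^n,q^{-n}),\label{ra}\\
M_{n,r}(x^2,k;q^2,p^2)&\propto(x^2q^2/k)^r\,
P_r(x;k^{1/2}q^n,-k^{1/2}q^n,q^{-n},-q^{-n}),\label{rb}\\
M_{n,2r}(x,k)&\propto(xq/k)^{2r}\,
P_r(x;kq^n,kq^{n+1},q^{-n},q^{1-n};q^2,p).\label{rc}
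\end{align}
\end{subequations}
The other two follow from the first by \eqref{dup}.

Each theorem defines $\beta'_n=\sum_{s=0}^\ell N_s\beta_s$ and asserts that
this equals $\sum_{r=0}^\ell Y_r\alpha_r$, for explicit $N_s$ and $Y_r$ with
$Y_\ell\neq0$. We must therefore show that
\begin{equation}\label{goal}
\sum_{s=r}^\ell N_s\,M_{s,r}(a,m)=Y_r\qquad(0\leq r\leq\ell),
\end{equation}
in base $q^2$ in the case of Theorem~\ref{E3}. Suppose that, for some $\bb$ as
in Lemma~\ref{row},
\begin{equation}\label{shape}
N_s\propto\theta(mq^{2s})\,q^sP_s(m;\bb),\qquad
Y_r\propto(aq/m)^rP_r(a;\bb).
\end{equation}
Then the two sides of \eqref{goal} are proportional, and it is enough to
compare them at $r=\ell$. There the sum has one term, in which we use
\begin{equation}\label{diag}
\frac{\theta(mq^{2\ell})}{\theta(m)}\,M_{\ell,\ell}(a,m)
=\frac{(mq)_{2\ell}}{(aq)_{2\ell}}.
\end{equation}

For Theorem~\ref{E1} we have $\ell=n$ and
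$Y_r=(k/m)^rP_r(a;b,c)M_{n,r}(a,k)$. Formula \eqref{ra} at $x=m$ and $x=a$
gives \eqref{shape} with $\bb=(b,c,kq^n,q^{-n})$. The case $r=\ell$ reduces to
$M_{n,n}(m,k)\,(mq)_{2n}/(aq)_{2n}=M_{n,n}(a,k)$, which is clear.

For Theorem~\ref{E2} we have $\ell=n$ and $Y_r=M_{n,r}(a^2,k;q^2,p^2)$.
Formula \eqref{rb} at $x=m$ and $x=a$ gives \eqref{shape}, with $\bb$ the four
parameters displayed there. Their product is $k=amq$. The case $r=\ell$ reads
\begin{equation*}
\frac{(mq,-mq)_{2n}}{(aq,-aq)_{2n}}\,
\frac{(k;q^2,p^2)_{2n}}{(m^2q^2;q^2,p^2)_{2n}}
=\frac{(k;q^2,p^2)_{2n}}{(a^2q^2;q^2,p^2)_{2n}},
\end{equation*}
which holds by \eqref{dup}.

For Theorem~\ref{E3} we replace $q$ by $q^2$ in Lemma~\ref{row} and in
\eqref{goal}--\eqref{diag}. Here $\ell=\lfloor n/2\rfloor$ and
$Y_r=M_{n,2r}(a,k;q,p)$. Formula \eqref{rc} at $x=m$ and $x=a$ gives
\eqref{shape}, with $\bb$ the four parameters displayed there. Their product
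is $k^2q^2=amq^2$, and one of them is $q^{-2\ell}$. Since
$(xq;q^2,p)_n(xq^2;q^2,p)_{2\ell}=(xq)_{n+2\ell}$, the case $r=\ell$ reads
\begin{equation*}
\Bigl(-\frac ka\Bigr)^{n-2\ell}\frac{(mq)_{n+2\ell}}{(aq)_{n+2\ell}}\,
M_{n,2\ell}(m,k)=M_{n,2\ell}(a,k),
\end{equation*}
that is, $(-k/a)^{n-2\ell}(a/k)_{n-2\ell}=(k/a)_{n-2\ell}$. As $n-2\ell$ is
$0$ or $1$, this holds by \eqref{inv}.
\end{proof}

\section{Applications}\label{secapl}
In \cite{W03} a pair is required to satisfy both the relation of
Definition~\ref{def} and its inverse. The equivalence of the two is contained
in what we have proved. Let $k$ tend to $a$ in \eqref{goal} for
Theorem~\ref{E1}, with $m$ and $b$ fixed. Then $bc=mq$ and
$M_{n,r}(a,a)=\delta_{n,r}\,\theta(a)/\theta(aq^{2n})$, so that
\begin{equation*}
\frac{\theta(aq^{2n})}{\theta(a)}\sum_{s=r}^n
\frac{\theta(mq^{2s})}{\theta(m)}\Bigl(\frac ma\Bigr)^{n-s}
M_{n,s}(m,a)\,M_{s,r}(a,m)=\delta_{n,r}.
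\end{equation*}
This is the elliptic WP Bailey transform, and $p=0$ gives the basic one.

Our proof of Theorem~\ref{W3} also carries over to theta functions. It yields
the following rule, which reduces to Theorem~\ref{W3} when $p=0$.

\begin{theorem}
For $k=am$, a rule from $(a,m;q,p)$ to $(a^2,k;q^2,p^2)$ is
\begin{align*}
\alpha'_n&=q^{-n}\,\frac{\theta(-aq^{2n};p^2)}{\theta(-a;p^2)}\,\alpha_n,\\
\beta'_n&=q^{-n}\,\frac{(-m)_{2n}}{(-aq)_{2n}}\,
\frac{\theta(-aq^{2n},-mq^{2n};p^2)}{\theta(-a,m^2;p^2)}\\
&\qquad\times\sum_{s=0}^n
\frac{\theta(m^2q^{4s};p^2)}{\theta(-mq^{2s};p^2)}
\Bigl(\frac ma\Bigr)^{n-s}M_{n,s}(m^2,k;q^2,p^2)\,\beta_s.
\end{align*}
\end{theorem}

\begin{proof}
Weierstrass' addition formula \cite[\S1.4]{R16} states that \eqref{three}
remains true when every factor $1-z$ is replaced by $\theta(z;p)$. Hence
Lemma~\ref{step}, with the same replacement and the same proof, holds for
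elliptic pairs. Apply it as in the proof of Theorem~\ref{W3}, using
$\theta(z,-z;p)=\theta(z^2;p^2)$. Divide by $\theta(-a;p^2)$ and apply
Theorem~\ref{E2} with $m/q$ in place of $m$. This gives the stated $\alpha'_n$
and
\begin{multline*}
\beta'_n=\frac{q^{-n}(-m)_{2n}}{\theta(-a;p^2)(-aq)_{2n}}
\sum_{s=0}^n\Bigl(\frac ma\Bigr)^{n-s}\\
\times\Bigl\{\theta(-aq^{2s};p^2)E_s
-\frac am\,\theta(-m^2q^{2s}/a;p^2)E_{s+1}\Bigr\}\beta_s,
\end{multline*}
where $E_s=M_{n,s}(m^2/q^2,k;q^2,p^2)$. The addition formula with nome $p^2$,
specialised as in the proof of Theorem~\ref{W3}, evaluates the braces as
\begin{equation*}
\frac{\theta(m^2q^{4s},-aq^{2n},-mq^{2n};p^2)}{\theta(m^2,-mq^{2s};p^2)}\,
M_{n,s}(m^2,k;q^2,p^2).\qedhere
\end{equation*}
\end{proof}

\end{document}
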